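\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of scattering for 4NLS on waveguides]{A short proof of global well-posedness and scattering for fourth-order Schr\"odinger equations on waveguide manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Yu, Yue and Zhao that the defocusing fourth-order Schr\"odinger equation (4NLS) on $\R^d\times\T^n$, $d\ge5$, $n=1,2,3$, is globally well-posed and scatters in $H^2$ for all powers $\frac8d<p<\frac8{d+n-4}$. First, we observe that in this range the free propagator, placed between two factors $|u|^{p/2}$, has an $L^2$ operator norm that is integrable in time. This replaces the Strichartz estimates. Next, we obtain decay from a one-particle Morawetz estimate which needs only convexity of the weight. Finally, conservation of energy turns scattering in $L^2$ into scattering in $H^2$. No interaction Morawetz estimate is used, and no derivative of the nonlinear term is estimated.
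\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}
Let $\T^n$ be a flat torus, rational or irrational, and let $\Omega=\R^d_x\times\T^n_\alpha$. We consider the defocusing 4NLS
\begin{equation}\label{eq}
\begin{cases}
(i\partial_t+\Delta^2)u+|u|^pu=0,\\
u(0)=u_0\in H^2(\Omega),
\end{cases}
\end{equation}
where $\Delta=\Delta_x+\Delta_\alpha$. We assume throughout that
\begin{equation}\label{range}
d\ge5,\qquad n\in\{1,2,3\},\qquad \frac8d<p<\frac8{d+n-4}.
\end{equation}
The mass and the energy are
\[
M(u)=\int_\Omega|u|^2,\qquad E(u)=\int_\Omega\frac12|\Delta u|^2+\frac1{p+2}|u|^{p+2}.
\]
Our purpose is to give a simple proof of the following result.

\begin{theorem}[Yu--Yue--Zhao \cite{YYZ}]\label{main}
Assume \eqref{range}. For every $u_0\in H^2(\Omega)$, problem \eqref{eq} has a global solution $u\in C(\R;H^2(\Omega))$. On each interval $I\ni0$ it is the only solution in $C(I;H^2(\Omega))$. It conserves mass and energy and depends continuously on $u_0$. Moreover, there are $f^\pm\in H^2(\Omega)$ such that
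\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta^2}f^\pm\|_{H^2(\Omega)}=0.
\]
\end{theorem}

\begin{remark}
This contains both main theorems of \cite{YYZ}, the one for $n=1$ and the one for $n=2,3$. We treat the three cases together. The torus may be replaced by any closed Riemannian manifold of the same dimension; see Section \ref{sec:remarks}.
\end{remark}

\begin{remark}
For large $d$ the exponent $p$ is less than $1$, and $z\mapsto|z|^pz$ is not twice differentiable. This case needs no separate treatment, since we only estimate differences of the nonlinear term.
\end{remark}

\subsection{Background}
Fourth-order dispersion appears in the work of Karpman \cite{Kar} on the stabilization of solitons; see also \cite{FIP}. On $\R^d$, the dispersive estimates are due to Ben-Artzi, Koch and Saut \cite{BKS}. For large-data scattering in the defocusing case we refer to \cite{Pau1,Pau2,MXZ,PX}, and for recent progress in the focusing case to \cite{IKN}. On waveguides, Tzvetkov and Visciglia \cite{TV1,TV2} treated the second-order equation by regarding the solution as a function of $x$ with values in a Sobolev space of the compact factor. Later work on waveguides includes \cite{Luo,SYYZ}.

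The only earlier proof of Theorem \ref{main} that we know of is in \cite{YYZ}, and our comments refer to its arXiv version. It follows the plan of \cite{TV2}. The local theory uses Strichartz estimates in several mixed norms and a fractional chain rule. Decay comes from an interaction Morawetz estimate, obtained by a long tensor-product computation in the style of \cite{MWZ}, together with a localized Gagliardo--Nirenberg inequality. A second family of Strichartz exponents then gives scattering.

We replace these tools by three observations.
\begin{enumerate}
\item Under \eqref{range}, the $L^2$ operator norm of $|f_1|^{p/2}e^{it\Delta^2}|f_2|^{p/2}$ is integrable in $t$ for $f_1,f_2\in H^2$. With Young's inequality, this one bound gives uniqueness, stability and an integral inequality for the potential energy.
\item A one-particle Morawetz estimate is enough. With the weight $\sqrt{R^2+|x|^2}$ on the time interval $[0,R^2]$, all lower-order terms are harmless whatever their signs, and the interval is still long enough that $\int_R^{R^2}dt/t\to\infty$.
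\item All estimates can stay at the level of $L^2$. Both continuity and scattering in $H^2$ follow from the energy, by solving the equation backwards.
\end{enumerate}

Each of these has classical roots. The factorization in (1) and its $TT^*$ consequence are Kato's smoothing method \cite{Kato}, used here with the mixed norms of \cite{TV1}. Combining a Morawetz estimate with a propagation estimate, the divergence of $\int dt/t$ and Duhamel's formula is the method of Morawetz--Strauss \cite{MS}, Lin--Strauss \cite{LinS} and Ginibre--Velo \cite{GV2}; see \cite[Chapter 7]{Caz}. For the fourth-order wave equation, the Morawetz estimate is due to Levandosky and Strauss \cite{LevS}, and Pausader \cite{Pau3} used it to prove scattering. Weights independent of $\alpha$ come from \cite{TV2}, and dilating the weight to reduce the errors is familiar from localized virial arguments such as \cite{DM}. The use of weak compactness, uniqueness and the energy in (3) is also well known \cite{GV1,Caz}. Our contribution is to arrange these ideas so that they prove Theorem \ref{main} in the whole range with very little computation.

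\subsection{Organization of the rest of this paper}
Section \ref{sec:est} fixes two exponents and proves the linear estimates. Section \ref{sec:wp} contains the well-posedness theory, Section \ref{sec:mor} the Morawetz estimate, and Section \ref{sec:scat} the proofs of decay and scattering. Section \ref{sec:remarks} collects some remarks. Besides the Sobolev, Rellich and Riesz--Thorin theorems, we quote only the textbook existence theorem for evolution equations with a globally Lipschitz nonlinearity.

\subsection{Notations}
We write $U(t)=e^{it\Delta^2}$, $F(z)=|z|^pz$, $\|f\|_q=\|f\|_{L^q(\Omega)}$, $H^s=H^s(\Omega)$ and $(f,g)=\re\int_\Omega f\bar g$. The gradient $\nabla$ acts in all variables, while $\partial_j=\partial_{x_j}$; repeated indices $j,l$ are summed from $1$ to $d$. Let $\{e_\nu\}$ be an orthonormal basis of $L^2(\T^n)$ with $-\Delta_\alpha e_\nu=\lambda_\nu e_\nu$, and expand $f=\sum_\nu f_\nu(x)e_\nu(\alpha)$. Constants may depend on $\Omega$ and $p$, and $C_K$ may also depend on $K$.

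Set $2^*=\frac{2(d+n)}{d+n-4}$, so that $H^2\subset L^q(\Omega)$ for $2\le q\le2^*$. By \eqref{range}, $p+2<2^*$. Hence $F$ maps bounded subsets of $H^2$ to bounded subsets of $L^{(p+2)'}\subset H^{-2}$. A \emph{solution} on an interval $I$ is a locally bounded measurable map $u:I\to H^2$ such that, in $H^{-2}$,
\begin{equation}\label{duhamel}
u(t)=U(t-t_0)u(t_0)+i\int_{t_0}^tU(t-s)F(u(s))\,ds\qquad(t,t_0\in I).
\end{equation}
This includes all distributional solutions in $C(I;H^2)$. A solution is locally Lipschitz with values in $H^{-2}$, so by interpolation it is continuous with values in $L^2$.

\section{Choice of exponents and linear estimates}\label{sec:est}

The condition on $p$ in \eqref{range} says that $2<\frac{pd}4<\frac{2d}{d+n-4}$, and $d\ge5$ gives $p<\frac{pd}4$. We can therefore fix $b_1,b_2$ with
\begin{equation}\label{b}
\max(2,p)<b_1<\frac{pd}4<b_2<\frac{2d}{d+n-4}.
\end{equation}
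Our only auxiliary norm is
\[
\|f\|_Z=\max_{b\in\{b_1,b_2\}}\|f\|_{L^b_xL^\infty_\alpha}.
\]

\begin{lemma}\label{sob}
There is $\theta>0$ such that, if $\|f\|_{H^2}\le K$ and $B\subset\Omega$ is measurable, then
\[
\|f\|_Z\le C_K\|f\|_{p+2}^\theta,\qquad \|f\|_{L^{p+2}(B)}\le C_K\|f\|_{L^2(B)}^\theta.
\]
In particular, solutions are continuous with values in $L^{p+2}\cap Z$.
\end{lemma}

\begin{proof}
The second bound is H\"older's inequality between $L^2$ and $L^{2^*}$. For the first, let $b\in\{b_1,b_2\}$, $s=\frac d2-\frac db$ and $\gamma=2-s$. By \eqref{b}, $s>0$ and $\gamma>\frac n2$. Minkowski's inequality and the embedding $H^s(\R^d)\subset L^b(\R^d)$ give
\[
\|f\|_{L^b_xH^\gamma_\alpha}^2\le\sum_\nu(1+\lambda_\nu)^\gamma\|f_\nu\|_{L^b_x}^2\lesssim\sum_\nu(1+\lambda_\nu)^\gamma\|f_\nu\|_{H^s_x}^2\lesssim\|f\|_{H^2}^2.
\]
Since $\gamma>\frac n2$, we have $\|g\|_{L^\infty_\alpha}\lesssim\|g\|_{L^2_\alpha}^\tau\|g\|_{H^\gamma_\alpha}^{1-\tau}$ for some $\tau\in(0,1)$. H\"older's inequality in $x$, and then in $\alpha$, yields
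\[
\|f\|_{L^b_xL^\infty_\alpha}\le C_K\|f\|_{L^b_xL^2_\alpha}^\tau\le C_K\|f\|_b^\tau.
\]
As $2<b<2^*$, we can interpolate $L^b$ between $L^{p+2}$ and one of $L^2$, $L^{2^*}$, with a positive power of the $L^{p+2}$ norm. All the norms involved are at most $C_K$, so the exponents can be lowered to a common value $\theta$.
\end{proof}

The scalar bound behind the next lemma goes back to \cite{BKS}. We include a direct proof, which shows that it is uniform in the torus frequency.

\begin{lemma}[Dispersive estimate]\label{disp}
For $2\le r<\infty$ and $t\ne0$,
\begin{equation}\label{dispest}
\|U(t)f\|_{L^r_xL^2_\alpha}\lesssim|t|^{-\frac d4(1-\frac2r)}\|f\|_{L^{r'}_xL^2_\alpha}.
\end{equation}
Moreover, $\|U(t)f\|_{p+2}\to0$ as $|t|\to\infty$ for every $f\in H^2$.
\end{lemma}

\begin{proof}
On the $\nu$-th coefficient, $U(t)$ acts as $e^{it(\lambda_\nu-\Delta_x)^2}$. We claim that
\begin{equation}\label{scalar}
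\|e^{it(\lambda-\Delta_x)^2}\|_{L^1(\R^d)\to L^\infty(\R^d)}\lesssim|t|^{-d/4}\qquad\text{uniformly in }\lambda\ge0.
\end{equation}
By scaling and conjugation we may take $t=1$. Fix $\psi\in C_c^\infty(\R^d)$ with $\psi(0)=1$. It suffices to bound
\[
\int_{\R^d}e^{i\phi(\xi)}\psi(\eps\xi)\,d\xi,\qquad\phi(\xi)=(|\xi|^2+\lambda)^2+x\cdot\xi,
\]
uniformly in $x$, $\lambda$ and $0<\eps\le1$. Let $\xi_0$ be a minimum point of $\phi$. Put $\rho=|\xi-\xi_0|$ and $m=\lambda+|\xi|^2+|\xi_0|^2$, so that $m\ge\rho^2/2$. Since $\nabla\phi(\xi_0)=0$,
\[
\nabla\phi(\xi)\cdot(\xi-\xi_0)=\big(4\lambda+2|\xi|^2+2|\xi_0|^2\big)\rho^2+2\big(|\xi|^2-|\xi_0|^2\big)^2,
\]
and hence $|\nabla\phi|\ge2m\rho\ge\rho^3$. On $\{\rho\ge1\}$, every derivative of $\nabla\phi$ of positive order is $O(m)$, and so is $O(|\nabla\phi|)$. Thus $V=\nabla\phi/|\nabla\phi|^2$ and all its derivatives are $O(\rho^{-3})$ there. Split the integral, with a smooth cutoff in $\xi-\xi_0$, into parts supported in $\{\rho\le2\}$ and $\{\rho\ge1\}$. The first part is $O(1)$. In the second, integrate by parts $d$ times using $e^{i\phi}=-iV\cdot\nabla e^{i\phi}$. The integrand becomes $O(\rho^{-3d})$, which proves \eqref{scalar}.

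Riesz--Thorin now gives the $L^{r'}(\R^d)\to L^r(\R^d)$ bound for each coefficient. Since $r'\le2\le r$, Minkowski's inequality gives $\ell^2_\nu L^r_x\subset L^r_x\ell^2_\nu$ and $L^{r'}_x\ell^2_\nu\subset\ell^2_\nu L^{r'}_x$, and \eqref{dispest} follows. For a finite sum $\sum f_\nu e_\nu$ with Schwartz coefficients, the last assertion follows from the scalar bound with $r=p+2$. Such sums are dense in $H^2$, and $\|U(t)f\|_{p+2}\lesssim\|f\|_{H^2}$.
\end{proof}

\begin{lemma}\label{key}
There is an even function $k\in L^1(\R)$, positive and decreasing on $(0,\infty)$, such that
\begin{equation}\label{keyest}
\big\||f_1|^{p/2}\,U(t)\big(|f_2|^{p/2}g\big)\big\|_2\le k(t)\,\|f_1\|_Z^{p/2}\|f_2\|_Z^{p/2}\|g\|_2\qquad(t\ne0).
\end{equation}
\end{lemma}

\begin{proof}
Let $b\in\{b_1,b_2\}$ and $\frac1r=\frac12-\frac p{2b}>0$. By H\"older's inequality, multiplication by $|f|^{p/2}$ maps $L^2$ to $L^{r'}_xL^2_\alpha$, and $L^r_xL^2_\alpha$ to $L^2$, with norm at most $\|f\|_Z^{p/2}$. So \eqref{dispest} gives \eqref{keyest} with
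\[
k(t)=C\min\Big(|t|^{-\frac{pd}{4b_1}},\,|t|^{-\frac{pd}{4b_2}}\Big).
\]
This function is integrable because $\frac{pd}{4b_2}<1<\frac{pd}{4b_1}$.
\end{proof}

For a compact interval $I$, put $\kappa(I)=\int_{|t|\le|I|}k(t)\,dt$. Then $\kappa(I)\le\|k\|_{L^1}$, and $\kappa(I)\to0$ as $|I|\to0$.

\begin{lemma}\label{smooth}
Let $f\in C(I;L^{p+2}\cap Z)$, $W=|f|^{p/2}$ and $\delta=\kappa(I)\sup_I\|f\|_Z^p$. For $t_0\in I$, $g\in L^2(I\times\Omega)$ and $h\in L^2(\Omega)$,
\begin{align}
\Big\|W(t)\int_{t_0}^tU(t-s)W(s)g(s)\,ds\Big\|_{L^2(I\times\Omega)}&\le\delta\,\|g\|_{L^2(I\times\Omega)},\label{s1}\\
\|W(t)U(t)h\|_{L^2(I\times\Omega)}&\le\delta^{1/2}\|h\|_2,\label{s2}\\
\Big\|\int_IU(-s)W(s)g(s)\,ds\Big\|_2&\le\delta^{1/2}\|g\|_{L^2(I\times\Omega)}.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
The integrals exist in $H^{-2}$, since $Wg\in L^2(I;L^{(p+2)'})$. The one in \eqref{s1} also converges absolutely in $L^r_xL^2_\alpha$, for the exponent $r$ attached to $b_2$ above. This holds for almost every $t$, and for every $t$ if $g\in L^\infty(I;L^2)$. So $W(t)$ may be moved inside the integral, and \eqref{s1} follows from \eqref{keyest} and Young's inequality.

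If $W$ is bounded, then $Sh=W(t)U(t)h$ defines a bounded operator $L^2(\Omega)\to L^2(I\times\Omega)$, and the same argument gives $\|SS^*\|\le\delta$. This proves \eqref{s2} for bounded $W$. In general, apply it to $\min(W,N)$ and let $N\to\infty$. Finally, \eqref{s3} is dual to \eqref{s2}.
\end{proof}

\section{Well-posedness theory}\label{sec:wp}

The following stability estimate will be used on short intervals, where $\kappa(I)$ is small, and at late times, where the solutions are small in $Z$.

\begin{lemma}\label{stab}
Let $u,v$ be solutions on a compact interval $I\ni t_0$ such that
\begin{equation}\label{small}
(p+1)\,\kappa(I)\sup_I\big(\|u\|_Z+\|v\|_Z\big)^p\le\tfrac13.
\end{equation}
Then, with $\eps=\|u(t_0)-v(t_0)\|_2$,
\[
\sup_I\|u-v\|_2\le2\eps,\qquad\int_I\int_\Omega(|u|+|v|)^p|u-v|^2\le\eps^2.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{smooth} with $f=|u|+|v|$, so that $(p+1)\delta\le\frac13$. By the mean value theorem, $F(u)-F(v)=Wg$ with $|g|\le(p+1)W|u-v|$. The quantity $X=\|W(u-v)\|_{L^2(I\times\Omega)}$ is finite because $u,v\in C(I;L^{p+2})$. Subtract the Duhamel formulas for $u$ and $v$ and multiply by $W$. By \eqref{s1} and \eqref{s2},
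\[
X\le\delta^{1/2}\eps+(p+1)\delta X,\qquad\text{so}\qquad X\le\tfrac32\delta^{1/2}\eps\le\eps.
\]
Then \eqref{duhamel} and \eqref{s3} give $\|u(t)-v(t)\|_2\le\eps+(p+1)\delta^{1/2}X\le\frac32\eps$.
\end{proof}

\begin{proposition}\label{gwp}
For every $u_0\in H^2$ there is a solution $u$ on $\R$ with $u(0)=u_0$, and it is unique on every interval containing $0$. It conserves $M$ and $E$, and the map $(t,u_0)\mapsto u(t)$ is continuous from $\R\times H^2$ to $H^2$.
\end{proposition}

\begin{proof}
\textbf{Step 1. (Uniqueness)} By Lemma \ref{sob}, two solutions bounded by $K$ in $H^2$ satisfy \eqref{small} whenever $|I|$ is small in terms of $K$. Iterating Lemma \ref{stab}, we obtain
\begin{equation}\label{lip}
\|u(t)-v(t)\|_2\le2e^{C_K|t|}\|u(0)-v(0)\|_2.
\end{equation}
In particular, solutions are unique.

\smallskip
\textbf{Step 2. (Approximate solutions)} Let
\[
F_N(z)=\min(|z|,N)^pz,\qquad G_N(z)=\int_0^{|z|}\min(s,N)^ps\,ds.
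\]
Then $F_N$ is globally Lipschitz and is the gradient of $G_N$ on $\mathbb C=\R^2$. Also
\begin{equation}\label{G}
\min(|z|,N)^{p+2}\le(p+2)G_N(z)\le|z|^{p+2}.
\end{equation}
We use the following standard fact \cite[Section 4.3]{CH}. If $H$ is self-adjoint on a Hilbert space $\mathcal H$, the map $\Phi:\mathcal H\to\mathcal H$ is globally Lipschitz, and $v_0\in D(H)$, then $v'=i(Hv+\Phi(v))$, $v(0)=v_0$, has a solution in $C(\R;D(H))\cap C^1(\R;\mathcal H)$.

Choose $u_{0,N}\in H^4$ with $u_{0,N}\to u_0$ in $H^2$. We obtain $u_N\in C(\R;H^4)\cap C^1(\R;L^2)$ with
\begin{equation}\label{approx}
\partial_tu_N=i\big(\Delta^2u_N+F_N(u_N)\big),\qquad u_N(0)=u_{0,N}.
\end{equation}
Pairing \eqref{approx} with $u_N$ and with $i\partial_tu_N$ shows that $M(u_N)$ and $\frac12\|\Delta u_N\|_2^2+\int_\Omega G_N(u_N)$ are constant. By \eqref{G}, the second quantity is at most $E(u_{0,N})$. Hence $u_N$ is bounded in $L^\infty(\R;H^2)$ and $\partial_tu_N$ is bounded in $L^\infty(\R;H^{-2})$, uniformly in $N$.

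\smallskip
\textbf{Step 3. (Existence)} By the Arzel\`a--Ascoli theorem for the weak topology, a subsequence satisfies $u_N(t)\rightharpoonup u(t)$ in $H^2$ for every $t$. By Rellich's theorem, $u_N(t)\to u(t)$ locally in measure. So $F_N(u_N(t))$ tends to $F(u(t))$ locally in measure. It is bounded in $L^{(p+2)'}$, so it also converges weakly there. Test the Duhamel formula for \eqref{approx} against an element of $H^2$ and use dominated convergence in time. We find that $u$ is a global solution with $u(0)=u_0$. Weak lower semicontinuity, \eqref{G} and Fatou's lemma give
\[
M(u(t))\le M(u_0),\qquad E(u(t))\le E(u_0).
\]

\smallskip
\textbf{Step 4. (Conservation laws and continuity)} By uniqueness, the solution that Step 3 produces from the datum $u(t)$ is $u(t+\cdot)$. Evaluating it at time $-t$ gives the reverse inequalities, so $M$ and $E$ are conserved.

Now let $u^{(m)}$ be solutions with $u^{(m)}(0)\to u_0$ in $H^2$, and let $t_m\to t$. These solutions are uniformly bounded in $H^2$, so \eqref{lip} gives $u^{(m)}(t_m)\to u(t)$ in $L^2$. The convergence then also holds in $L^{p+2}$ and weakly in $H^2$. Since the energies converge, $\|\Delta u^{(m)}(t_m)\|_2\to\|\Delta u(t)\|_2$. Hence the convergence is strong in $H^2$.
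\end{proof}

\section{Morawetz estimates}\label{sec:mor}

From now on, $u$ is the solution of Proposition \ref{gwp}, and $K$ is a bound for $u$ and its approximations $u_N$ in $L^\infty(\R;H^2)$.

\begin{proposition}[Morawetz estimate]\label{mor}
For every $R\ge1$,
\[
\int_0^{R^2}\!\!\int_\Omega\frac{|u(t,x,\alpha)|^{p+2}}{R+|x|}\,dx\,d\alpha\,dt\le C_K.
\]
\end{proposition}

\begin{proof}
The weight $a(x)=\sqrt{R^2+|x|^2}$ is convex, and
\[
\Delta a\ge\frac{d-1}a\ge\frac1{R+|x|},\qquad|\partial^\beta a|\lesssim_\beta R^{1-|\beta|}\quad(|\beta|\ge1).
\]
The operator $A=\nabla a\cdot\nabla+\frac12\Delta a$ is antisymmetric. Write $v=u_N$, which is regular enough for the computations below, and set $M_a(t)=(iAv,v)$. Then $|M_a|\le C_K$, and \eqref{approx} gives
\[
M_a'=2(iAv,\partial_tv)=2(Av,\Delta^2v)+2(Av,F_N(v)).
\]

For the linear term, we use $(A\Delta v,\Delta v)=0$ and
\[
[\Delta,A]v=2\,\partial_j(a_{jl}\partial_lv)+\tfrac12(\Delta^2a)v,\qquad a_{jl}=\partial_j\partial_la.
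\]
Two integrations by parts give
\begin{align*}
(Av,\Delta^2v)=([\Delta,A]v,\Delta v)
&=2\big(\nabla(a_{jl}\partial_lv),\nabla\partial_jv\big)+\tfrac12\big((\Delta^2a)v,\Delta v\big)\\
&\ge2\big(a_{jl}\nabla\partial_lv,\nabla\partial_jv\big)-C_KR^{-2}\ \ge\ -C_KR^{-2}.
\end{align*}
The last step is the convexity of $a$. Since $\nabla$ is the full gradient, this includes all the mixed derivatives in $x$ and $\alpha$.

For the nonlinear term, we use $\re(\overline{F_N(v)}\,\nabla v)=\nabla(G_N(v))$ and integrate by parts:
\[
2(Av,F_N(v))=\int_\Omega\Delta a\,\big(\min(|v|,N)^p|v|^2-2G_N(v)\big)=\frac p{p+2}\int_\Omega\Delta a\,\min(|v|,N)^{p+2}.
\]
Therefore
\[
\frac p{p+2}\int_\Omega\frac{\min(|u_N|,N)^{p+2}}{R+|x|}\le M_a'+C_KR^{-2}.
\]
Integrate over $[0,R^2]$, let $N\to\infty$ and apply Fatou's lemma.
\end{proof}

The estimate is effective in a region $|x|\lesssim t$. The next lemma shows that little mass leaves such a region.

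\begin{lemma}\label{prop}
For $\rho\ge1$ and $t\ge0$,
\[
\int_{|x|\ge\rho}|u(t)|^2\le\int_{|x|\ge\rho/2}|u_0|^2+C_K\frac t\rho.
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\chi_0(x/\rho)$, where $\chi_0:\R^d\to[0,1]$ is smooth, vanishes for $|x|\le\frac12$ and equals $1$ for $|x|\ge1$. We have $u\in C(\R;H^2)\cap C^1(\R;H^{-2})$ and $(\chi u,iF(u))=0$. Hence
\[
\frac d{dt}\int_\Omega\chi|u|^2=2\big(\Delta(\chi u),i\Delta u\big)=2\big(2\nabla\chi\cdot\nabla u+(\Delta\chi)u,\,i\Delta u\big)\le\frac{C_K}\rho.\qedhere
\]
\end{proof}

\section{Decay property and scattering}\label{sec:scat}

Since $\overline{u(-t)}$ is also a solution, we only need to consider $t\to+\infty$.

\subsection{Step 1: Decay of the potential energy}
Set
\[
y(t)=\big\||u(t)|^{p/2}u(t)\big\|_2=\Big(\int_\Omega|u(t)|^{p+2}\Big)^{1/2}\qquad(t\ge0),
\]
and $y(t)=0$ for $t<0$. This function is bounded, and it is continuous on $[0,\infty)$. We show that
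\begin{equation}\label{decay}
y(t)\to0\qquad\text{as }t\to\infty.
\end{equation}

We first prove decay on average. For $R>1$, consider the logarithmic mean
\[
\langle g\rangle_R=\frac1{\log R}\int_R^{R^2}g(t)\,\frac{dt}t,\qquad\text{so that }\langle1\rangle_R=1.
\]
Fix $L\ge1$ and split $\Omega$ at $|x|=Lt$. If $t\ge R$ and $|x|\le Lt$, then $\frac1t\le\frac{2L}{R+|x|}$, so Proposition \ref{mor} controls the inner region. Lemmas \ref{prop} and \ref{sob} control the outer region. Together they give
\[
\langle y^2\rangle_R\le\frac{C_KL}{\log R}+C_K\Big(\int_{|x|\ge R/2}|u_0|^2+\frac1L\Big)^{\theta(p+2)/2}.
\]
Letting $R\to\infty$ and then $L\to\infty$, we get $\langle y^2\rangle_R\to0$. By Cauchy--Schwarz, $\langle y\rangle_R\to0$. Now put
\[
Y(t)=\int_0^tk(t-s)y(s)\,ds=\int_0^\infty k(s)y(t-s)\,ds.
\]
For each fixed $s\ge0$, a change of variables gives $\langle y(\cdot-s)\rangle_R\le\langle y\rangle_R+\frac{s\,\sup y}{R\log R}\to0$. By Fubini and dominated convergence, $\langle Y\rangle_R\to0$. Consequently,
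\begin{equation}\label{liminf}
\liminf_{t\to\infty}\big(y(t)+Y(t)\big)=0.
\end{equation}

Next, write $F(u)=|u|^{p/2}\cdot|u|^{p/2}u$ in \eqref{duhamel}, with $t_0=0$, and multiply that formula by $|u(t)|^{p/2}$. H\"older's inequality and \eqref{keyest} give
\[
y(t)\le\|u(t)\|_{p+2}^{p/2}\|U(t)u_0\|_{p+2}+\|u(t)\|_Z^{p/2}\int_0^tk(t-s)\|u(s)\|_Z^{p/2}y(s)\,ds.
\]
By Lemmas \ref{sob} and \ref{disp}, with $\sigma=\frac{\theta p}{p+2}>0$ and a constant $C_0$ depending on $K$,
\begin{equation}\label{volterra}
y(t)\le y_0(t)+C_0\,y(t)^\sigma\,Y(t),\qquad\text{where }y_0(t)\to0\text{ as }t\to\infty.
\end{equation}

Let $\eps>0$ be so small that $C_0\eps^\sigma(1+\|k\|_{L^1})<\frac12$. By \eqref{liminf} there is $T$ such that $y(T)+Y(T)<\eps$ and $y_0\le\eps/2$ on $[T,\infty)$. Suppose that $y$ reaches $\eps$ at a first time $t>T$. Since $k$ is decreasing,
\[
Y(t)\le Y(T)+\int_T^tk(t-s)y(s)\,ds\le(1+\|k\|_{L^1})\,\eps.
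\]
Then \eqref{volterra} gives $y(t)<\eps$, a contradiction. So $y<\eps$ on $[T,\infty)$, which proves \eqref{decay}.

\subsection{Step 2: The spacetime bound and scattering in $L^2$}
Define $\eta>0$ by $(p+1)\|k\|_{L^1}(3\eta)^p=\frac13$. By \eqref{decay} and Lemma \ref{sob}, there is $T_0$ such that
\[
\|u(t)\|_Z\le\eta\qquad(t\ge T_0).
\]
Lemma \ref{stab} with $v=0$ then applies on every interval $[T_0,T]$, and yields
\[
\int_{T_0}^\infty\!\int_\Omega|u|^{p+2}\le\|u_0\|_2^2.
\]
For $T_0\le t_1<t_2$, apply \eqref{s3} with $W=|u|^{p/2}$ and $g=|u|^{p/2}u$:
\[
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_2^2=\Big\|\int_{t_1}^{t_2}U(-s)F(u(s))\,ds\Big\|_2^2\le\int_{t_1}^{t_2}\!\int_\Omega|u|^{p+2}.
\]
Thus $U(-t)u(t)$ converges in $L^2$ to some $f^+$. Since it is bounded in $H^2$, we have $f^+\in H^2$ and $U(-t)u(t)\rightharpoonup f^+$ in $H^2$.

\subsection{Step 3: Scattering in $H^2$}
It suffices to prove that
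\begin{equation}\label{energy}
E(u_0)\le\tfrac12\|\Delta f^+\|_2^2.
\end{equation}
Indeed, this gives $\|\Delta U(-t)u(t)\|_2^2\le2E(u_0)\le\|\Delta f^+\|_2^2$ for all $t$, so the weak convergence in $H^2$ is strong.

As in the proof of energy conservation, we solve backwards. For $T>T_0$, let $v_T$ be the global solution with $v_T(T)=U(T)f^+$. By Step 2 and Lemma \ref{disp}, as $T\to\infty$,
\[
\eps_T:=\|u(T)-v_T(T)\|_2\to0,\qquad E(v_T)=\tfrac12\|\Delta f^+\|_2^2+\tfrac1{p+2}\|U(T)f^+\|_{p+2}^{p+2}\to\tfrac12\|\Delta f^+\|_2^2.
\]
Also $M(v_T)=\|f^+\|_2^2$, so the $v_T$ are uniformly bounded in $L^\infty(\R;H^2)$. Lemma \ref{sob} then gives
\begin{equation}\label{interp}
\|u(t)-v_T(t)\|_Z\le C\|u(t)-v_T(t)\|_2^{\theta^2},
\end{equation}
with $C$ independent of $t$ and $T$.

Take $T$ so large that $C(2\eps_T)^{\theta^2}\le\eta/2$. Let $[t_1,T]$ be the largest subinterval of $[T_0,T]$ ending at $T$ on which $\|u-v_T\|_Z\le\eta$. On this interval $\|u\|_Z+\|v_T\|_Z\le3\eta$, so Lemma \ref{stab} with $t_0=T$ gives $\|u-v_T\|_2\le2\eps_T$. By \eqref{interp}, $\|u-v_T\|_Z\le\eta/2$ there, and continuity forces $t_1=T_0$.

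It follows that $v_T(T_0)\to u(T_0)$ in $L^2$, and hence weakly in $H^2$. By weak lower semicontinuity and conservation of energy,
\[
E(u_0)=E(u(T_0))\le\liminf_{T\to\infty}E(v_T)=\tfrac12\|\Delta f^+\|_2^2.
\]
This is \eqref{energy}. Together with Proposition \ref{gwp}, it completes the proof of Theorem \ref{main}.\qed

\section{Further remarks}\label{sec:remarks}

1. \emph{Other compact factors.} We used only the following properties of $\T^n$: its finite volume, an eigenbasis of the Laplacian, the Sobolev and Rellich theorems, and integration by parts. The proof therefore applies without change to $\R^d\times\mathcal M^n$ for any closed Riemannian manifold $\mathcal M^n$ of dimension $n\le3$.

\smallskip
2. \emph{Why we use a one-particle estimate.} For the two-particle action with weight $a(x-x')$, the principal symbol of the time derivative is, up to a constant factor,
\[
(\xi-\xi')\cdot\nabla^2a(x-x')\big[(|\xi|^2+\lambda)\xi-(|\xi'|^2+\lambda')\xi'\big],
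\]
where $\lambda,\lambda'$ are the torus eigenvalues of the two particles. At $\xi=2\xi'$ and $\lambda=0$ this equals $(7|\xi'|^2-\lambda')\,\xi'\cdot\nabla^2a\,\xi'$, which takes both signs even when $a$ is strictly convex. We did not find the terms that couple $\xi$ with $\xi'$ in the computation in Section 4 of the arXiv version of \cite{YYZ}, and we could not verify the monotonicity asserted there. Nothing in the present paper depends on it.

\smallskip
3. \emph{Dependence on the data.} Step 2 shows that $u\in L^{p+2}(\R\times\Omega)$. The time $T_0$ in our proof depends on the profile of $u_0$, so the argument as written does not bound this norm in terms of $\|u_0\|_{H^2}$ alone. Theorem \ref{main} does not require such a bound.

\begin{thebibliography}{99}

\bibitem{BKS} M. Ben-Artzi, H. Koch and J.-C. Saut, \emph{Dispersion estimates for fourth order Schr\"odinger equations}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 87--92.

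\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CH} T. Cazenave and A. Haraux, \emph{An introduction to semilinear evolution equations}, Oxford University Press, 1998.

\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

\bibitem{FIP} G. Fibich, B. Ilan and G. Papanicolaou, \emph{Self-focusing with fourth-order dispersion}, SIAM J. Appl. Math. 62 (2002), 1437--1462.

\bibitem{GV1} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the non linear Schr\"odinger equation revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 309--327.

\bibitem{GV2} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 64 (1985), 363--401.

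\bibitem{IKN} T. Inui, K. Komada and K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

\bibitem{Kar} V. I. Karpman, \emph{Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations}, Phys. Rev. E 53 (1996), R1336--R1339.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{LevS} S. Levandosky and W. Strauss, \emph{Time decay for the nonlinear beam equation}, Methods Appl. Anal. 7 (2000), 479--488.

\bibitem{LinS} J.-E. Lin and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{Luo} Y. Luo, \emph{Sharp scattering for focusing intercritical NLS on high-dimensional waveguide manifolds}, arXiv:2212.10908.

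\bibitem{MWZ} C. Miao, H. Wu and J. Zhang, \emph{Scattering theory below energy for the cubic fourth-order Schr\"odinger equation}, Math. Nachr. 288 (2015), 798--823.

\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equations of fourth order in dimensions $d\ge9$}, J. Differential Equations 251 (2011), 3381--3402.

\bibitem{MS} C. Morawetz and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear relativistic wave equation}, Comm. Pure Appl. Math. 25 (1972), 1--31.

\bibitem{Pau1} B. Pausader, \emph{Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case}, Dyn. Partial Differ. Equ. 4 (2007), 197--225.

\bibitem{Pau3} B. Pausader, \emph{Scattering and the Levandosky--Strauss conjecture for fourth-order nonlinear wave equations}, J. Differential Equations 241 (2007), 237--278.

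\bibitem{Pau2} B. Pausader, \emph{The cubic fourth-order Schr\"odinger equation}, J. Funct. Anal. 256 (2009), 2473--2517.

\bibitem{PX} B. Pausader and S. Xia, \emph{Scattering theory for the fourth-order Schr\"odinger equation in low dimensions}, Nonlinearity 26 (2013), 2175--2191.

\bibitem{SYYZ} Y. Sire, X. Yu, H. Yue and Z. Zhao, \emph{Singular Levy processes and dispersive effects of generalized Schr\"odinger equations}, arXiv:2207.00485.

\bibitem{TV1} N. Tzvetkov and N. Visciglia, \emph{Small data scattering for the nonlinear Schr\"odinger equation on product spaces}, Comm. Partial Differential Equations 37 (2012), 125--135.

\bibitem{TV2} N. Tzvetkov and N. Visciglia, \emph{Well-posedness and scattering for nonlinear Schr\"odinger equations on $\R^d\times\T$ in the energy space}, Rev. Mat. Iberoam. 32 (2016), 1163--1188.

\bibitem{YYZ} X. Yu, H. Yue and Z. Zhao, \emph{Global well-posedness and scattering for fourth-order Schr\"odinger equations on waveguide manifolds}, SIAM J. Math. Anal. 56 (2024); arXiv:2111.09651.

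\end{thebibliography}

\end{document}
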